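\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title{On the failure of abundance for nef anticanonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\rw}{\rightarrow}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
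\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $(X,D)$ be a projective log canonical pair with $-(K_X+D)$ nef, and let $L$ be a nef divisor on $X$ with $\kappa(L)=\nu(L)-1$. We show that this failure of abundance always comes from one of two classical sources: the plane blown up at nine points, or a flat $\bP^1$-bundle over an abelian variety. We also prove that a nef anticanonical divisor of numerical dimension one on a rationally connected manifold is semi-ample in every dimension other than two.
\end{abstract}
\maketitle

\section{\bf Introduction}

Much of what is known about varieties with nef anticanonical divisor comes from the study of their fibrations. Answering a question of Demailly-Peternell-Schneider \cite{DPS}, Chen and Zhang \cite{CZ} showed that every normal $\bQ$-Gorenstein image of a log canonical pair $(X,D)$ with $-(K_X+D)$ nef has pseudo-effective anticanonical divisor. Cao-H\"oring \cite{CH} and Matsumura-Wang \cite{MW} then proved that, in the klt case, a finite cover of $X$ is a flat bundle with rationally connected fibre over a $K$-trivial base. These theorems say nothing about the rationally connected fibre. The natural fibration of that fibre would be the one defined by $-K$, but it need not exist.
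\medskip

\noindent{\bf Question A}. {\em Let $X$ be a projective manifold with $-K_X$ nef. When does $-K_X$, or any other nef divisor on $X$, define a morphism? What is the structure of $X$ when it does not?}
\medskip

All varieties are defined over $\bC$ and all boundaries are rational. We write $\kappa$ for the Iitaka dimension and $\nu$ for the numerical dimension. There are two classical kinds of manifolds $Z$ with $-K_Z$ nef, $\nu(-K_Z)=1$ and $\kappa(-K_Z)=0$. We call them the {\it basic examples}.
\begin{itemize}
\item[(S)] {\it Sakai surfaces} \cite{Sa}: smooth rational surfaces with these properties, such as $\bP^2$ blown up at nine very general points.
\item[(F)] {\it Flat ruled manifolds} $\bP(E)\rw A$ over an abelian variety. Here $E=\cO_A\oplus N$ with $N\in\Pic^0(A)$ of infinite order, or $E$ is a non-split extension of $\cO_A$ by $\cO_A$.
\end{itemize}
We answer Question A when $\nu-\kappa=1$. In every dimension, the basic examples account for all such divisors.
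\medskip

\noindent{\bf Main Theorem}. {\em Let $(X,D)$ be a projective log canonical pair and $L$ a nef $\bQ$-Cartier $\bQ$-divisor such that $aL-(K_X+D)$ is nef for some rational $a\geq 0$. Assume that $\kappa(L)=\nu(L)-1\geq 0$. Let $F$ be a very general fibre of the Iitaka fibration of $L$, so that $F=X$ if $\kappa(L)=0$. Then there are a basic example $Z$, a projective manifold $W$ and surjective morphisms
$$F\overset{p}{\longleftarrow} W\overset{q}{\longrightarrow} Z$$
such that $q$ has connected fibres and $p^*(L|_F)\equiv -c\,q^*K_Z$ for some $c>0$.}
\medskip

Since $q$ has connected fibres, $Z$ dominates the base of the nef reduction of $L|_F$. For the anticanonical divisor of a manifold we obtain a sharper statement.

\begin{thm}\label{rc}
Let $X$ be a rationally connected projective manifold with $-K_X$ nef and $\nu(-K_X)=1$. If $\dim X\neq 2$, then $-K_X$ is semi-ample.
\end{thm}

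It follows that a simply connected projective manifold whose anticanonical divisor is nef, of numerical dimension one and not semi-ample is the product of a Sakai surface and a manifold with trivial canonical bundle (Corollary \ref{class}).

Theorem \ref{rc} was proved for threefolds by Bauer-Peternell \cite{BP}; see Xie \cite{X} for threefolds with $\nu=2$. In arbitrary dimension, it was known that $-K_X$ is numerically effective when $\nu=1$, in the sense that its class contains an effective $\bQ$-divisor \cite{LMPTX}. A differential-geometric relative of Theorem \ref{rc} is the structure theory of asymptotically cylindrical Calabi-Yau manifolds \cite{HHN}, in which dimension two is also exceptional. Generalised abundance \cite{LP}, of which a proof is given in the preprint \cite{O}, assumes that $K_X+D$ is pseudo-effective and therefore excludes the phenomena studied here. We do not use it.

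\begin{rem}
Our answer to Question A is partial, since we do not treat $\nu-\kappa\geq 2$. That case occurs, for instance, on products of Sakai surfaces.
\end{rem}

Smoothness is essential in Theorem \ref{rc}:

\begin{exmp}
Let $Z=\bP(\cO\oplus N)$ be of type (F) over an elliptic curve. The complement of the two distinguished sections is a semi-abelian surface. Its inversion $\iota$ extends to $Z$ with eight fixed points, and the minimal resolution $S$ of $Z/\iota$ is a Sakai surface. Translation by $-1\in\bG_m$ induces an involution $\sigma$ of $S$. For an elliptic curve $E'$, the threefold $X=(S\times E')/(\sigma,-1)$ has canonical singularities. It is rationally connected, being fibred over $\bP^1$ in rational surfaces. The quotient map is \'etale in codimension one, so $-K_X$ is nef with $\nu=1$ and $\kappa=0$.
\end{exmp}

As in \cite{CZ}, the log canonical hypothesis cannot be dropped:

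\begin{exmp}
Let $T=\bP(\cO\oplus N)$ over a curve of genus two, with $N$ of degree zero and infinite order. Take $H$ sufficiently ample on $T$ and put $X=\bP(\cO_T\oplus H)$. Then $-K_X\sim_{\bQ}D$ for some $D\geq 0$. The pull-back $L$ of a distinguished section of $T$ is nef with $\nu=1$ and $\kappa=0$, and its nef reduction is $X\rw T$. No basic example dominates a curve of genus two, so the conclusion of the Main Theorem fails.
\end{exmp}

The key step is Proposition \ref{key}. It builds on the method of Miyaoka \cite{Mi} and Kawamata \cite{Ka} for abundance with $\nu=1$, and on the use of Du Bois singularities in that method by Liu-Xu \cite{LX}. There the obstructions to moving a divisor vanish. Here they need not vanish. We show that the first obstruction, a class of the kind introduced by Ueda \cite{U}, can occur at only one order, and that it then survives in $H^2(X,\omega_X)$. On a rationally connected variety this group is non-zero only in dimension two.

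\section{\bf False fibres}

We use the terminology of \cite{KM}, and that of \cite{BZ} for generalised pairs $(X,B+M)$, whose nef parts are always rational. On a normal projective variety of dimension $n\geq 2$ with an ample divisor $H$, put $\langle x,y\rangle=x\cdot y\cdot H^{n-2}$. A class is {\it movable} if it lies in the closed cone spanned by linear systems without fixed components. A movable class pairs non-negatively with every pseudo-effective class.

\begin{defn}
A {\it false fibre} on a normal projective variety $X$ is an effective nef $\bQ$-Cartier $\bQ$-divisor $G$ with $\nu(G)=1$ and $\kappa(G)=0$. Its {\it connected parts} $G_k$ are its restrictions to the connected components of $\Supp G$. We write $X\setminus G$ for $X\setminus \Supp G$.
\end{defn}

This property is preserved and reflected by surjective pull-backs. We often keep the letter $G$ for pull-backs of $G$.

\begin{lem}\label{basic}
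Let $G$ be an effective nef $\bQ$-Cartier $\bQ$-divisor with $\nu(G)=1$ on a normal projective variety $X$ of dimension at least two.
\begin{itemize}
\item[(1)] $G$ is numerically trivial on its support. Every movable class orthogonal to $G$ is a multiple of the class of $G$. This applies to the $G_k$.
\item[(2)] If $X$ is $\bQ$-factorial and $N$ is supported on $G$, then $\langle N,N\rangle\leq 0$, with equality only if $N$ is a linear combination of the $G_k$.
\item[(3)] Either $G$ is semi-ample or it is a false fibre. Which case occurs depends only on the ray spanned by its numerical class.
\item[(4)] If $G$ is a false fibre and $H^1(X,\cO_X)=0$, then every effective $\bQ$-Cartier divisor numerically proportional to $G$ is a multiple of $G$. In particular $G$ is connected.
\end{itemize}
\end{lem}

\begin{proof}
Statements (1) and (2) follow from $\langle G,G\rangle=0$, the Hodge index theorem and Zariski's lemma. For (3) we may assume that $X$ is smooth. Suppose that some divisor numerically proportional to $G$ moves in a pencil. By (1) the moving part is numerically proportional to $G$, so it has square zero and no base points. Then $G$ is nef and vertical for the resulting fibration over a curve. Hence it is a combination of whole fibres and is semi-ample. Statement (4) follows, because numerical and $\bQ$-linear equivalence then agree.
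\end{proof}

We use the following known facts.

{\it Dlt models} \cite[Theorem 3.2]{Fi}. A generalised pair $(X,B+M)$ with $B\geq 0$ has a projective $\bQ$-factorial model $X'\rw X$ extracting only divisors of log discrepancy $\leq 0$, such that $(X',B')$ is dlt. Here $B'$ is the crepant boundary with its coefficients truncated at $1$.

{\it $G$-trivial minimal model programs} (\cite[Lemma 4.4]{BZ}, \cite{HL}). Let $(X,B+M)$ be projective and generalised lc, with $X$ klt and $\bQ$-factorial. Let $G$ be nef with $mG$ Cartier, and let $t>2m\dim X$. One can run a $(K_X+B+M+tG)$-MMP with scaling of an ample divisor. By the bound $2\dim X$ on lengths of extremal rays, every step is $G$-trivial, and $mG$ descends as a Cartier divisor. If the divisor is not pseudo-effective, the program ends with a Mori fibre space. Otherwise the divisor becomes movable after finitely many steps, since in an infinite program the scaling numbers tend to zero.

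\begin{lem}\label{mmp}
Let $(X,B+M)$ be as in the last paragraph and let $G$ be a false fibre. Assume that $K_X+B+M\equiv V$, where $V$ is a $\bQ$-divisor supported on $G$. Then there are finitely many $G$-trivial steps of a $(K_X+B+M)$-MMP, not changing $X\setminus G$, after which $V$ becomes a linear combination of the $G_k$.
\end{lem}

\begin{proof}
Write $V=N+\sum\mu_kG_k$, where $N\geq 0$ omits at least one component of each $G_k$. Then $V\equiv N+\lambda G$ for some $\lambda$. Run the above program with $t\gg 0$. Every step is $N$-negative, so it takes place inside $\Supp G$ and contracts only components of $N$. After finitely many steps $N+(\lambda+t)G$ is movable, and hence $\langle N,N\rangle\geq 0$. Lemma \ref{basic}(2) gives $N=0$.
\end{proof}

\begin{prop}\label{key}
Let $X$ be a projective klt variety of dimension $n$, and let $G$ be a false fibre with $K_X\equiv\lambda G$.
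\begin{itemize}
\item[(1)] We have $\lambda<0$.
\item[(2)] Suppose that $H^1(X,\cO_X)=0$, that $\lambda G$ has integer coefficients and that $K_X\sim\lambda G$. Then $H^{n-2}(X,\cO_X)\neq 0$.
\end{itemize}
\end{prop}

Part (1) is a case of abundance (cf. \cite{LX}), which the proof of (2) gives along the way.

\begin{proof}
If $\lambda\geq 0$, then $K_X$ is $\bQ$-linearly equivalent to an effective divisor by \cite{CKP}. Changing $G$ by Lemma \ref{basic}(3) if necessary, we may therefore assume in both parts that $K_X\sim_{\bQ}\lambda G$.
\smallskip

{\it Step 1. A dlt model.} Let $\pi:X'\rw X$ be a dlt model of $(X,bG)$ for $b\gg 0$. Its boundary is $\Sigma=\Supp\pi^*G=\sum\Sigma_i$, and
$$K_{X'}+\Sigma=\pi^*K_X+\sum a_i\Sigma_i\qquad\text{with all }a_i>0.$$
Apply Lemma \ref{mmp} to $V=\lambda G+\sum a_i\Sigma_i$ and rename the outcome $X$. The groups $H^i(X,\cO_X)$ are unchanged, as klt singularities are rational. Replace $G$ by one of its connected parts, and $\Sigma$ by the support of that part. Then $(X,\Sigma)$ is dlt, and near $\Sigma$ we have
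$$K_X+\Sigma\sim_{\bQ}\mu G,\qquad \mu>\lambda.$$
In case (2) the divisor $G$ was already connected, $\mu G$ is integral, and $K_X+\Sigma\sim\mu G$ on all of $X$. By Serre duality it suffices to show that $\mu\leq 0$, and in case (2) that $H^2(X,\omega_X)\neq 0$.
\smallskip

{\it Step 2. The case where $G|_\Sigma$ is not torsion.} Adjunction gives a semi-log canonical pair on $\Sigma$ whose log canonical divisor is numerically trivial, hence torsion by \cite[Theorem 1.5]{Go}. Thus $\mu=0$. A multiple of $G|_\Sigma$ is a point of infinite order in $\Pic^0(\Sigma)$, so $H^1(\Sigma,\cO_\Sigma)\neq 0$. In case (2) this group injects into $H^2(X,\cO_X(-\Sigma))=H^2(X,\omega_X)$, as required.
\smallskip

{\it Step 3. A local cover.} From now on, choose $m>0$ such that $mG$ is Cartier and $\cO_\Sigma(mG)$ has a generator $w$. Let $\cV$ be a small analytic neighbourhood that deformation retracts onto $\Sigma$. By the exponential sequences, the kernel of $\Pic(\cV)\rw\Pic(\Sigma)$ is a quotient of a complex vector space, so it is divisible.

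Write $G=\sum g_i\Sigma_i$. Choose an integer $e>0$ such that $k=e\mu$ and all $e/g_i$ are integers, and put $d=me$. Then $\cO_{\cV}(mG)$ is the $d$-th power of a line bundle that is trivial on $\Sigma$. Take the $d$-th root of its canonical section and normalise. The ramification index over $\Sigma_i$ is $e/g_i$, and the root defines a reduced Cartier divisor $T$. Next take the cyclic cover, \'etale in codimension one, that trivialises the torsion class $K+T-kT$. After shrinking $\cV$ and choosing a component, we get a finite cover $\rho:\tilde\cV\rw\cV$ and a connected reduced Cartier divisor $T$ such that
$$\rho^*G=eT,\qquad \cO_T(T)\cong\cO_T,\qquad \omega_{\tilde\cV}\cong\cO_{\tilde\cV}((k-1)T).$$

By \cite[Proposition 5.20]{KM}, the pair $(\tilde\cV,T)$ is lc, and klt away from $T$. Hence $\tilde\cV$ is klt and Cohen-Macaulay. Moreover $T$ is a projective semi-log canonical Gorenstein scheme with $\omega_T\cong\cO_T$. It is Du Bois by \cite[Corollary 6.32]{Ko}, so
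\begin{equation}\label{db}
H^i(T,\bC)\rw H^i(T,\cO_T)\quad\text{is surjective for all }i.
\end{equation}

Put $\cO_a=\cO_{\tilde\cV}(aT)$ for $a\in\bZ$. Choose a generator $z$ of $\cO_1/\cO_0$ with $z^d=\rho^*w$. The trace divided by $\deg\rho$ gives maps
$$\tau:\rho_*\cO_a\rw\cO_{\cV}(\lfloor aG/e\rfloor).$$
They are left inverse to pull-back and compatible with the inclusions as $a$ varies. Note that $\lceil G/e\rceil=\Sigma$.
\smallskip

{\it Step 4. The order of the first obstruction.} Suppose that $z$ lifts to a section of $\cO_1/\cO_{1-j}$ for every $j\geq 1$. Then $z^{bd}$ lifts to $\cO_{bd}/\cO_0$ for every $b\geq 1$. Applying $\tau$, we see that $w^b$ lifts to $\cO_X(bmG)/\cO_X$. Thus $h^0(\cO_X(bmG)/\cO_X)\geq b$, and
$$h^0(X,bmG)\geq b+1-h^1(X,\cO_X).$$
This contradicts $\kappa(G)=0$.

So there is a largest $j\geq 1$ for which a lift $\tilde z\in H^0(\cO_1/\cO_{1-j})$ exists. Local lifts $z_\alpha\in\cO_1$ of $\tilde z$ satisfy
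$$z_\alpha/z_\beta\equiv 1+u_{\alpha\beta}z^{-j}\pmod{\cO_{-j-1}}.$$
The class $u=[u_{\alpha\beta}]\in H^1(T,\cO_T)$ is non-zero by the maximality of $j$. For $a\in\bZ$, let $\delta_a$ be the connecting homomorphism of
$$0\rw\cO_{a-j}/\cO_{a-j-1}\rw\cO_a/\cO_{a-j-1}\rw\cO_a/\cO_{a-j}\rw 0.$$
Raising the congruence to the $a$-th power gives
\begin{equation}\label{delta}
\delta_a(\tilde z^av)=\pm a\,(u\cup v)\,z^{a-j}\qquad\text{for all }v\in H^i(T,\bC).
\end{equation}

Take $a=k+j$. The first map of the sequence is then $\omega_T\rw\omega_{(j+1)T}$. It is injective on $H^{n-1}$, because it is Serre dual to the surjection $H^0(\cO_{(j+1)T})\rw H^0(\cO_T)=\bC$. So $\delta_{k+j}$ vanishes on $H^{n-2}$. On the other hand, Serre duality on $T$ and \eqref{db} provide $v\in H^{n-2}(T,\bC)$ with $u\cup v\neq 0$. Hence \eqref{delta} forces
$$k+j=0.$$
Thus $\mu=-j/e<0$, and (1) is proved.
\smallskip

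{\it Step 5. The obstruction survives.} Assume we are in case (2). The divisor $J=-\mu G=jG/e$ is integral, and $\omega_X\cong\cO_X(-J-\Sigma)$. Define the $\cO_\Sigma$-module $\cG$ by
\begin{equation}\label{seq}
0\rw\omega_X\rw\cO_X(-J)\rw\cG\rw 0.
\end{equation}

The space $H^0(\cO_{jT})$ is spanned by $1,\tilde z^{-1},\dots,\tilde z^{1-j}$. For $a\geq 1$ the section $\tilde z^{-a}$ is defined modulo $\cO_{-a-j}\subset\cO_{-j-1}$. Therefore
\begin{equation}\label{onto}
H^0(\cO_{(j+1)T})\rw H^0(\cO_{jT})\quad\text{is surjective.}
\end{equation}
Applying $\tau$, we find that $H^0(\cO_{J+\Sigma})\rw H^0(\cO_J)$ is surjective. Equivalently, the composite
$$H^0(\cO_J)\rw H^1(\cO_X(-J))\rw H^1(\cG)$$
is zero. The first arrow is surjective because $H^1(\cO_X)=0$, so the second is zero. By \eqref{seq}, $H^1(\cG)$ injects into $H^2(X,\omega_X)$.

Suppose that $H^1(\cG)=0$. Since $\cG(mG)\cong\cG$, the section $\tau(\tilde z^d)$ of $\cO_J(mG)$ lifts to $\cO_{J+\Sigma}(mG)$. Its pull-back is a lift of $z^d$ to $\cO_d/\cO_{d-j-1}$. Modulo $\cO_{d-j}$ this lift equals $f\tilde z^d$ for a unit $f\in H^0(\cO_{jT})$. By \eqref{onto}, $f$ lifts to a unit on $(j+1)T$. Hence $\tilde z^d$ itself lifts, and \eqref{delta} gives $d\cdot u=0$. This is a contradiction, so $H^2(X,\omega_X)\neq 0$.
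\end{proof}

We also need some properties of Sakai surfaces.

\begin{lem}\label{sakai}
Let $S$ be a Sakai surface. Then $-K_S$ has a non-zero section $s$, unique up to scale. Put $C=\dv(s)$ and $S^\circ=S\setminus C$.
\begin{itemize}
\item[(1)] Every automorphism $g$ of $S$ of finite order fixes $s$, and has a fixed point $x$ with $\det dg_x=1$.
\item[(2)] The group $\Aut^0(S)$ is trivial.
\item[(3)] Every connected finite \'etale cover of $S^\circ$ has degree at most $6$, and is of the form $S'^\circ$ for a Sakai surface $S'$.
\end{itemize}
\end{lem}

\begin{proof}
Riemann-Roch gives $\chi(-mK_S)=1$. So for $m\geq 0$ we have $h^0(-mK_S)=1$, and the higher cohomology vanishes.

(1) By the holomorphic Lefschetz formula, the alternating trace of $g$ on $H^*(S,-mK_S)$ equals $\sum_\Phi P_\Phi(m)\alpha_\Phi^m$ for all $m\in\bZ$. Here $\Phi$ runs over the components of the fixed locus, $P_\Phi$ is a polynomial, and $\alpha_\Phi$ is the scalar by which $g$ acts on $-K_S$ along $\Phi$. If $g$ multiplies $s$ by $\beta$, the sum equals $\beta^m$ for all $m\geq 0$, and hence for all $m\in\bZ$. Taking $m=-1$ gives $\beta=1$, since $g$ acts trivially on $H^2(S,K_S)$. By linear independence of exponentials, some $\alpha_\Phi$ equals $1$.

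(2) Otherwise $\bG_a$ or $\bG_m$ acts faithfully, with vector field $\xi$. It preserves the $2$-form $\omega=1/s$; for $\bG_m$ this follows from (1). Let $\bC(\varphi)$ be the field of invariant functions. The contraction of $\omega$ with $\xi$ is invariant and kills $\xi$, so it equals $h(\varphi)\,d\varphi$ for some $h\neq 0$. Choose the generator $\varphi$ so that this form on $\bP^1$ has a pole at infinity. The contraction is regular on $S^\circ$, so $\varphi$ is regular on $S^\circ$. This contradicts $\kappa(C)=0$.

(3) The curve $C$ is connected, and its components are linearly independent in the lattice $K_S^\perp$ of rank $9$. Also $h^1(\cO_C)=1$. Thus $1\leq b_2(C)\leq 9$ and $b_1(C)\leq 2$. As $S$ has Euler number $12$, we get $2\leq e(S^\circ)\leq 12$.

Let $U'\rw S^\circ$ be a cover, so that $e(U')\geq 2\deg(U'/S^\circ)$. Take a smooth compactification $S'$ mapping to $S$, and let $G$ be the pull-back of $C$. By Lemma \ref{mmp} and Proposition \ref{key}(1), we may assume that $-K_{S'}$ is numerically a positive multiple of $G$. Then $K_{S'}^2=0$, so $S'$ is rational or a $\bP^1$-bundle over an elliptic curve. In the second case adjunction shows that $\Supp G$ is a disjoint union of elliptic curves, which gives $e(U')=0$. Hence $S'$ is a Sakai surface, $U'=S'^\circ$ and $e(U')\leq 12$.
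\end{proof}

\section{\bf Proof of the Main Theorem}

We use the following structure theorem \cite[Theorem 1.1 and Corollary 1.2]{MW}. If $X$ is projective and klt with $-K_X$ nef, then a finite quasi-\'etale cover of $X$ is a locally constant fibration over $A\times Y$ with rationally connected fibre $R$. Here $A$ is abelian, and $Y$ is klt with $K_Y\equiv 0$ and vanishing augmented irregularity.

The monodromy preserves an ample line bundle on $R$, so it lies in a linear algebraic group. Every linear representation of $\pi_1(Y)$ has finite image \cite[Corollary 13.10]{GGK}. After a further \'etale cover we therefore obtain
\begin{equation}\label{mw}
X'=X_0\times Y,
\end{equation}
where $X_0\rw A$ is locally constant with fibre $R$. The Zariski closure $\Theta\subset\Aut(R)$ of its monodromy is a connected commutative linear group.

\begin{prop}\label{split}
Let $X$ be a projective terminal variety with a false fibre $G$. Assume that $K_X\sim V+P$, where $P\in\Pic^0(X)$ and $V$ is an integral divisor which is a $\bQ$-linear combination of the $G_k$. Then $-K_X$ is nef, and for the cover \eqref{mw} one of the following holds.
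\begin{itemize}
\item[(S)] $R$ is a Sakai surface and $X_0=R\times A$. We put $Z=R$.
\item[(F)] $-K_R$ is semi-ample and defines a $\Theta$-equivariant fibration $R\rw\bP^1$. The associated $\bP^1$-bundle $Z\rw A$ is a basic example.
\end{itemize}
In both cases the natural morphism $q:X'\rw Z$ has connected fibres, and $G\equiv-c\,q^*K_Z$ with $c>0$.
\end{prop}

\begin{proof}
We have $K_X\equiv\lambda G$ with $\lambda<0$ by Proposition \ref{key}(1). In particular $\dim R>0$. Regard $R$ as a general fibre. It is terminal and uniruled, so $K_R\not\equiv 0$. Hence $G|_R$ is non-zero and has numerical dimension one. Also $K_R\sim V|_R$, since $H^1(R,\cO_R)=0$.

Suppose that $G|_R$ is a false fibre. It is connected, so $V|_R=\lambda G|_R$. Proposition \ref{key}(2) gives $H^{\dim R-2}(R,\cO_R)\neq 0$. As $R$ is rationally connected, this forces $\dim R=2$. Thus $R$ is a Sakai surface, and $\Theta$ is trivial by Lemma \ref{sakai}(2).

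Otherwise $-K_R$ is semi-ample and defines $\varphi:R\rw\bP^1$, with $mK_R\sim m'\varphi^*K_{\bP^1}$ for some $m,m'>0$. The natural $\Theta$-linearisations of the two sides differ by a character. Hence $mK_{X'}\equiv m'q^*K_Z$. The image of $\Theta$ in $\mathrm{PGL}_2$ lies in a torus or in a unipotent subgroup. So $Z=\bP(E)$, where $E=\cO_A\oplus N$ with $N\in\Pic^0(A)$, or $E$ is an extension of $\cO_A$ by $\cO_A$. By Lemma \ref{basic}(3) we have $\kappa(-K_Z)=0$. Therefore $N$ has infinite order, respectively the extension does not split.
\end{proof}

\begin{proof}[{\bf Proof of the Main Theorem}]
{\it Step 1. Passing to the fibre.} Put $n=\dim X$ and $\kappa=\kappa(L)$. As $L$ is not big, $n\geq\kappa+2$. Choose $m$ such that $|mL|$ gives the Iitaka fibration. Let $\pi:\hat X\rw X$ be its normalised graph and $f$ the induced morphism. Write
$$\pi^*(mL)\sim f^*A_0+E,$$
where $A_0$ is the hyperplane class and $E\geq 0$ is the Cartier divisor defined by the base ideal. Then $\pi$ is an isomorphism outside $E$. A very general fibre $F$ of $f$ is normal and finite over its image in $X$. The divisor $G=\frac1mE|_F\sim_{\bQ}L|_F$ has Iitaka dimension zero.

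For $H$ ample on $X$ we have
$$(f^*A_0)^{\kappa}\cdot(\pi^*L)^2\cdot(\pi^*H)^{n-\kappa-2}\leq m^\kappa L^{\kappa+2}\cdot H^{n-\kappa-2}=0,$$
so $\nu(G)\leq 1$. If $G$ were zero, then $E$ would be vertical. A multiple of $f^*A_0$ would then dominate $\pi^*L$, giving $\nu(L)\leq\kappa$. Hence $G$ is a false fibre.

Write $K_F+D_F=\pi^*(K_X+D)|_F$. Outside $G$, the divisor $D_F$ is effective and $(F,D_F)$ is lc. Take a dlt model of $(F,D_F+bG)$ for $b\gg 0$, with truncated boundary $B$. Let $M$ be the pull-back of the nef divisor $aL-(K_X+D)$. Then $K+B+M$ is numerically equivalent to a divisor supported on $G$. By Lemma \ref{mmp} it now suffices to prove the following statement.
\smallskip

{\em Let $(X,B+M)$ be a projective generalised lc pair, and let $G$ be a false fibre with $K_X+B+M\equiv\lambda G$. Then there are morphisms $X\leftarrow W\rw Z$ as in the theorem, with $p^*G\equiv-c\,q^*K_Z$.}
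\smallskip

We use induction on $\dim X$; there are no false fibres on curves. We may assume that $X$ is $\bQ$-factorial and $(X,B)$ is dlt.
\smallskip

{\it Step 2. Removing the nef part.} Suppose that $K_X+\{B\}+tG$ is not pseudo-effective for any $t$. For $t\gg 0$, a $G$-trivial MMP ends with a Mori fibre space $X'\rw X_1$, and $G$ is the pull-back of a false fibre $G_1$ on $X_1$. All the contractions are trivial for $K_X+B+M$. The canonical bundle formula for generalised pairs \cite[Theorem 1.4]{Fi} gives a generalised lc pair on $X_1$ whose log canonical divisor pulls back to $K_{X'}+B'+M'$. That divisor is numerically equivalent to $\lambda G_1$. Induction provides $X_1\leftarrow W_1\rw Z$. We take for $W$ a smooth model of the main component of $X'\times_{X_1}W_1$ that maps to $X$.

So we may assume that $E_0=(\lambda+t)G-M-\lfloor B\rfloor$ is pseudo-effective for some $t$. By the divisorial Zariski decomposition \cite[Chapter III]{Na}, we have $E_0\equiv P_0+N_0$ with $P_0$ movable and $N_0\geq 0$. Thus
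$$M+P_0+\lfloor B\rfloor+N_0\equiv(\lambda+t)G.$$
Each term on the left is therefore orthogonal to $G$. The classes $M$ and $P_0$ are movable, so they are multiples of $G$. Hence so is the class of $\lfloor B\rfloor+N_0$. This is a rational linear condition on the coefficients. It is therefore also satisfied by an effective $\bQ$-divisor with the same support, and we add this divisor to $G$. After changing $\lambda$, we have
$$K_X+B\equiv\lambda G,\qquad (X,B)\text{ is klt on }U=X\setminus G.$$

{\it Step 3. Removing the boundary.} We use a twisted product of Borcea-Voisin type. The group $\Pic^0(X)$ is divisible. So for a sufficiently divisible $m\geq 3$ there are an algebraically trivial Cartier divisor $P$ and a rational $m$-canonical form $\theta$ with
$$\dv\theta=m(P+\lambda G-B).$$
Let $\tilde X\rw X$ be the normal $\mu_m$-cover, possibly disconnected, on which $\theta=\eta^m$ for a rational top form $\eta$.

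Let $Y_m\subset\bP^{m-1}$ be the Fermat hypersurface $y_1^m+\dots+y_m^m=0$, with volume form $\eta'$. Let $\mu_m$ scale $y_1$ by the inverse of its character on $\eta$. Then $\Omega=\eta\wedge\eta'$ descends to the variety $W_0=(\tilde X\times Y_m)/\mu_m$. The morphism $h:W_0\rw X$ has general fibre $Y_m$. By \cite[Proposition 5.20]{KM}, applied to both finite covers, the sub-pair $(W_0,h^*P-\dv\Omega)$ is sub-klt over $U$.

Let $W_1\rw W_0$ be a projective resolution which is an isomorphism on the general fibre. On $W_1$ the divisor $V=\dv\Omega-h^*P$ is integral and vertical. Over $U$ its coefficients exceed $-1$, so it is effective there.

We claim that, for a suitable $W_1$, every prime divisor $Q\subset U$ is dominated by a prime divisor not contained in $V$. This is clear unless $Q$ is one of the finitely many components of $B$. In that case write its coefficient as $1-k/r$, with $0<k<r$ coprime. Near a general point of $Q=\{x=0\}$ the cover is given by $x=t^r$. Put $y=y_1/y_2$. Near a general point of $\{t=y=0\}$, up to a unit and a local equation of $P$, we have
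$$\Omega=t^{k-1}\,dt\wedge dy\wedge\cdots.$$
The inertia group acts by $(t,y)\mapsto(\zeta t,\zeta^{-k}y)$. So $x$ and $v=y/t^{r-k}$, together with the remaining coordinates, form a chart of a weighted blow-up of $W_0$. In this chart $\Omega=\frac1r\,dx\wedge dv\wedge\cdots$. Extracting the divisors $\{x=0\}$ proves the claim.

Thus $V$ is effective and very exceptional over $U$ in the sense of \cite[Section 3]{Bi}. Run a $K_{W_1}$-MMP over $X$ with scaling of an ample divisor. Over $U$ it contracts only components of $V$. After finitely many steps $V$ is a limit of relatively movable divisors, and the negativity lemma \cite[Lemma 3.3]{Bi} gives $V=0$ over $U$. We obtain a projective $\bQ$-factorial terminal variety $W_2$ over $X$ with $K_{W_2}\sim V+h^*P$, where $V$ is integral and supported on the false fibre $h^*G$.
\smallskip

{\it Step 4. Conclusion.} Apply Lemma \ref{mmp} to $W_2$, with no boundary and no nef part. The outcome is terminal, and $\Pic^0$ is unchanged. So it satisfies the hypotheses of Proposition \ref{split}, which gives a cover $X'$ and a morphism $q:X'\rw Z$. A resolution $W$ of the dominant rational map $X'\dashrightarrow X$ has the required properties.
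\end{proof}

\section{\bf Proof of Theorem \ref{rc}}

We need one more known result. If $(X,D)$ is a projective klt pair and $-(K_X+D)$ is nef of numerical dimension one, then its numerical class contains an effective $\bQ$-divisor \cite[Theorem G]{LMPTX}.

\begin{proof}[{\bf Proof of Theorem \ref{rc}}]
Assume that $-K_X$ is not semi-ample. Then $-K_X\sim_{\bQ}G$ for a connected false fibre $G$. We shall show that $G$ is integral. Since $X$ is simply connected, this implies $K_X\sim-G$. Proposition \ref{key}(2) then gives $H^{\dim X-2}(X,\cO_X)\neq 0$, so $\dim X=2$.

Let $\sigma$ be a section of $-mK_X$ with divisor $mG$. Put $U=X\setminus G$, and let $U_1\rw U$ be a connected component of the cyclic \'etale cover defined by $\sqrt[m]{\sigma}$. We must show that $U_1=U$.

The canonical bundle of $U_1$ is trivial. Take a smooth compactification of $U_1$ mapping to $X$, and apply Lemma \ref{mmp} and Proposition \ref{split} to it. This gives $q:X'\rw Z$. By purity of the branch locus, $U'=X'\setminus G$ is a finite \'etale cover of $U_1$. Let $C$ be the anticanonical divisor of $Z$.

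The following observation is used in both cases. Let $\Gamma$ be the group of a connected Galois finite \'etale cover of $U$, and let $\tilde X$ be the normalisation of $X$ in this cover. As $X$ is smooth and simply connected, $\Gamma$ is generated by {\it inertia elements}, that is, by elements fixing a divisor of $\tilde X$ pointwise. An inertia element has a fixed point on every projective $\Gamma$-variety to which $\tilde X$ maps rationally and equivariantly, since such a map is defined in codimension one.
\smallskip

{\it Case} (F). We first show that $U'=q^{-1}(Z\setminus C)$. Pull $q^*C$ back to a resolution of $X'\dashrightarrow X$ and push it forward to $X$. The result is numerically proportional to $G$, so it is a multiple of $G$ by Lemma \ref{basic}(4). Since $U'\rw U$ is finite, $q^{-1}(C)$ does not meet $U'$.

Conversely, $G$ is vertical for the equidimensional morphism $q$. So each of its components maps onto a divisor of $Z$ on which $C$ is numerically trivial. If such a divisor were not contained in $C$, it would be disjoint from $C$. It would then move in a linear system under the fibrewise action of $\bG_m$ or $\bG_a$. This contradicts Lemma \ref{basic}(1) and (3).

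Let $O\subset\bP^1$ be the open $\Theta$-orbit and $R^\circ\subset R$ its preimage. The fibres of $R^\circ\rw O$ are copies of a projective manifold $Y_1$ with $K_{Y_1}\equiv 0$. A connected linear group acts trivially on such a manifold, so $\Theta\rw\mathrm{PGL}_2$ has finite kernel. Hence $\Theta$ is $\bG_m$ or $\bG_a$, and $\Theta\times Y_1\rw R^\circ$ is finite \'etale.

Apply the Beauville-Bogomolov decomposition to the manifold $Y_1\times Y$, absorb the abelian factor into $A$, and rename. We find that $U$ has a finite \'etale cover $\cA\times Y$. Here $\cA$ is a commutative algebraic group, an extension of an abelian variety $A$ by $\Theta$, and $Y$ is simply connected with $K_Y\sim 0$. Every further connected finite \'etale cover has the same form. So we may assume that the cover is Galois, with group $\Gamma$.

As $A\times Y$ is not uniruled, $\Gamma$ preserves the fibration $\cA\times Y\rw A\times Y$. An inertia element $g\neq 1$ fixes a point of the base, and acts on the fibre over it without fixed points.

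If $\Theta=\bG_a$, this is impossible, because an automorphism of the affine line of finite order has a fixed point. Then $\Gamma$ is trivial and $X$ dominates $A$, which is absurd. If $\Theta=\bG_m$, then $g$ acts on the fibre as multiplication by a root of unity. So it does not exchange the two topological ends of $\cA\times Y$. Hence no element of $\Gamma$ does, and $U$ has two ends. This contradicts the connectedness of $G$. Case (F) therefore does not occur.
\smallskip

{\it Case} (S). Absorb $A$ into $Y$. By Lemma \ref{basic}(4), we have $U'=S^\circ\times Y$, where $S$ is a Sakai surface and $Y$ is smooth with $K_Y\equiv 0$. By Lemma \ref{sakai}(3) we may assume that $S^\circ$ has no non-trivial connected finite \'etale cover. After replacing $Y$ by an \'etale cover, we may then assume that $\psi:S^\circ\times Y\rw U$ is Galois, with group $\Gamma$.

Resolve $\psi:S\times Y\dashrightarrow X$ without changing $S^\circ\times Y$. The pull-backs of $G$ and $C$ are false fibres with the same connected support. By Lemma \ref{basic}(2),
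\begin{equation}\label{ell}
\psi^*G=\ell\,C
\end{equation}
on this resolution, for some $\ell>0$. Restrict to a general surface $S\times\{y\}$ and intersect with the pull-back of a $(-1)$-curve of $S$. Since $G\equiv-K_X$ and $K_X$ is Cartier, we get $\ell\in\bZ$.

The variety $Y$ is not uniruled, and $S^\circ$ is not covered by complete curves by Lemma \ref{basic}. Hence $\Gamma$ preserves both projections and acts diagonally. Its action on $S^\circ$ extends to $S$. Indeed, let $\alpha,\beta:\hat S\rw S$ resolve an automorphism of $S^\circ$. As above, $\alpha^*C$ and $\beta^*C$ are proportional. Both are primitive classes, so they are equal. Thus $\alpha$ and $\beta$ have the same relative canonical divisor, and they contract the same curves.

Let $g\in\Gamma$ be an inertia element of order $r$, with a fixed point $y\in Y$. Choose a fixed point $x\in S$ as in Lemma \ref{sakai}(1). In suitable coordinates $(x_1,x_2)$ at $x$, the element $g$ acts as $\mathrm{diag}(\zeta^{a_1},\zeta^{a_2})$, where $\zeta=e^{2\pi i/r}$ and $a_1,a_2\geq 1$. Both $s$ and $\partial_{x_1}\wedge\partial_{x_2}$ are $g$-invariant. So $C$ has a $g$-invariant local equation at $x$.

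For general constants $c_1,c_2$, consider the arc
$$\gamma(t)=(c_1t^{a_1},c_2t^{a_2},y).$$
It lies in $S^\circ\times Y$ for small $t\neq 0$, and it satisfies $\gamma(\zeta t)=g\gamma(t)$. Therefore $r$ divides $\ord_0\gamma^*C$. Moreover $\psi\gamma(t)=\bar\gamma(t^r)$ for an arc $\bar\gamma$ in $X$, and \eqref{ell} gives
$$\ord_0\bar\gamma^*G=\frac{\ell}{r}\,\ord_0\gamma^*C\in\bZ.$$
So $\bar\gamma^*\sigma$ has an $m$-th root in the line bundle $\bar\gamma^*(-K_X)$. In other words, $U_1\rw U$ splits over the punctured arc $\bar\gamma$. The monodromy of $\psi$ around this arc is $g$, so $g$ acts trivially on $U_1$. Inertia elements generate $\Gamma$, and hence $U_1=U$.
\end{proof}

We close with two applications. The first removes the hypothesis of rational connectedness. The second concerns the images studied in \cite{CZ}.

\begin{cor}\label{class}
Let $X$ be a projective manifold with $-K_X$ nef and $\nu(-K_X)=1$. Then $-K_X$ fails to be semi-ample if and only if a finite \'etale cover $X'$ of $X$ satisfies one of the following:
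\begin{itemize}
\item[(1)] $X'\cong S\times Y$, where $S$ is a Sakai surface and $K_Y\equiv 0$; or
\item[(2)] there is a fibration $q:X'\rw Z$ onto a basic example of type {\rm(F)}, with $K_{X'}\equiv c\,q^*K_Z$ and $c>0$.
\end{itemize}
In particular, if $X$ is simply connected, then either $-K_X$ is semi-ample or $X\cong S\times Y$ with $K_Y\sim 0$.
\end{cor}

\begin{proof}
By Lemma \ref{basic}(3), either condition prevents semi-ampleness. For the converse, write $-K_X\equiv G\geq 0$. If $G$ is semi-ample, we may choose it so that $(X,G)$ is klt. Then $K_X+G\sim_{\bQ}0$ by \cite{Go}, and $-K_X$ is semi-ample. Otherwise $G$ is a false fibre. The cover \eqref{mw} is now \'etale and $R$ is smooth. The proof of Proposition \ref{split} applies, with Theorem \ref{rc} in place of Proposition \ref{key}(2).
\end{proof}

\begin{cor}
Let $(X,D)$ be a projective log canonical pair with $-(K_X+D)$ nef, and let $f:X\rw Y$ be a surjective morphism onto a normal projective variety. Let $G$ be an effective nef $\bQ$-Cartier divisor on $Y$ with $\nu(G)=1$. Then either a multiple of $G$ defines a morphism onto a curve, or there are a basic example $Z$, a surjection $p:W\rw Y$ and a fibration $q:W\rw Z$ with $p^*G\equiv-c\,q^*K_Z$ for some $c>0$.
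\end{cor}

\begin{proof}
If $G$ is not semi-ample, it is a false fibre. Apply the Main Theorem to $L=f^*G$ with $a=0$.
\end{proof}

\begin{thebibliography}{LMPTX}

\bibitem[BP]{BP} T. Bauer, T. Peternell, {\em Nef reduction and anticanonical bundles}, Asian J. Math. 8 (2004), 315--352.

\bibitem[Bi]{Bi} C. Birkar, {\em Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES 115 (2012), 325--368.

\bibitem[BZ]{BZ} C. Birkar, D.-Q. Zhang, {\em Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES 123 (2016), 283--331.

\bibitem[CKP]{CKP} F. Campana, V. Koziarz, M. P\u{a}un, {\em Numerical character of the effectivity of adjoint line bundles}, Ann. Inst. Fourier 62 (2012), 107--119.

\bibitem[CH]{CH} J. Cao, A. H\"oring, {\em A decomposition theorem for projective manifolds with nef anticanonical bundle}, J. Algebraic Geom. 28 (2019), 567--597.

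\bibitem[CZ]{CZ} M. Chen, Q. Zhang, {\em On a question of Demailly-Peternell-Schneider}, J. Eur. Math. Soc. 15 (2013), 1853--1858.

\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell, M. Schneider, {\em Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. 12 (2001), 689--741.

\bibitem[Fi]{Fi} S. Filipazzi, {\em On a generalized canonical bundle formula and generalized adjunction}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 1187--1221.

\bibitem[Go]{Go} Y. Gongyo, {\em Abundance theorem for numerically trivial log canonical divisors of semi-log canonical pairs}, J. Algebraic Geom. 22 (2013), 549--564.

\bibitem[GGK]{GGK} D. Greb, H. Guenancia, S. Kebekus, {\em Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups}, Geom. Topol. 23 (2019), 2051--2124.

\bibitem[HL]{HL} C. Hacon, J. Liu, {\em Existence of flips for generalized lc pairs}, Camb. J. Math. 11 (2023), 795--828.

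\bibitem[HHN]{HHN} M. Haskins, H.-J. Hein, J. Nordstr\"om, {\em Asymptotically cylindrical Calabi-Yau manifolds}, J. Differential Geom. 101 (2015), 213--265.

\bibitem[Ka]{Ka} Y. Kawamata, {\em Abundance theorem for minimal threefolds}, Invent. Math. 108 (1992), 229--246.

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\em Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LMPTX]{LMPTX} V. Lazi\'c, S. Matsumura, T. Peternell, N. Tsakanikas, Z. Xie, {\em The nonvanishing problem for varieties with nef anticanonical bundle}, Doc. Math. 28 (2023); arXiv:2202.13814.

\bibitem[LP]{LP} V. Lazi\'c, T. Peternell, {\em On generalised abundance, I}, Publ. Res. Inst. Math. Sci. 56 (2020), 353--389.

\bibitem[LX]{LX} J. Liu, Z. Xu, {\em Non-vanishing implies numerical dimension one abundance}, arXiv:2505.05250.

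\bibitem[MW]{MW} S. Matsumura, J. Wang, {\em Structure theorem for projective klt pairs with nef anti-canonical divisor}, arXiv:2105.14308.

\bibitem[Mi]{Mi} Y. Miyaoka, {\em Abundance conjecture for $3$-folds: case $\nu=1$}, Compositio Math. 68 (1988), 203--220.

\bibitem[Na]{Na} N. Nakayama, {\em Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[O]{O} OpenAI, {\em Numerical semiampleness of nef adjoint divisors}, preprint, October 2026, github.com/openai/math.

\bibitem[Sa]{Sa} H. Sakai, {\em Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations}, Comm. Math. Phys. 220 (2001), 165--229.

\bibitem[U]{U} T. Ueda, {\em On the neighborhood of a compact complex curve with topologically trivial normal bundle}, J. Math. Kyoto Univ. 22 (1982/83), 583--607.

\bibitem[X]{X} Z. Xie, {\em Rationally connected threefolds with nef and bad anticanonical divisor, I, II}, arXiv:2006.08234, arXiv:2301.09466.

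\end{thebibliography}

\end{document}
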